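\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Short Proof of Sparse Recovery\\ for Gabor Systems with a Random Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pfander and Rauhut showed that Basis Pursuit recovers a fixed $S$-sparse
Gabor expansion in $\C^n$ with a random unimodular window, with probability
at least $1-\varepsilon$, when $S\le Cn/\log(n/\varepsilon)$. We give a short,
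self-contained proof of their theorem, with no loss in the constants. In place
of the combinatorial moment estimates we apply the product rule to Laurent
polynomials in the entries of the window. No singular value estimate is needed.
\end{abstract}

\section{Introduction}

A sparse vector can often be computed from far fewer linear measurements than
its length suggests. For measurement matrices with independent rows this is
well understood. Matrices that arise in applications tend to have strongly
dependent entries, and for these the proofs are usually much longer. This
paper treats one such matrix, formed by the time--frequency shifts of a single
random vector.

Let $\omega=e^{2\pi i/n}$. Translation and modulation act on $\C^n$, with
indices in the cyclic group $\Z_n$, by
\[
(T_kh)_q=h_{q+k}\qquad\text{and}\qquad (M_\ell h)_q=\omega^{\ell q}h_q .
\]
For $\lambda=(k,\ell)\in\Z_n^2$ put $\pi(\lambda)=M_\ell T_k$. The Gabor
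synthesis matrix $\Psi\in\C^{n\times n^2}$ of a window $g\in\C^n$ has the
columns $\pi(\lambda)g$, $\lambda\in\Z_n^2$. Our window is always
\begin{equation}\label{eq:window}
g_q=\frac{1}{\sqrt n}\,\xi_q,\qquad q\in\Z_n,
\end{equation}
with independent $\xi_q$, each uniform on the unit circle.

Suppose that $x\in\C^{n^2}$ is $S$-sparse, meaning that at most $S$ of its
entries are nonzero. We wish to find $x$ from $y=\Psi x$. This may be read as
computing a sparse Gabor expansion, as compressed sensing with the matrix
$\Psi$, or as identifying the channel $\sum_\lambda x_\lambda\pi(\lambda)$ from
its response to $g$. We say that Basis Pursuit \cite{CDS} recovers $x$ if $x$
is the unique solution of
\begin{equation}\label{eq:BP}
\min_{x'}\|x'\|_1\quad\text{subject to}\quad \Psi x'=y .
\end{equation}

Pfander, Rauhut and Tanner \cite{PRTa} used the coherence of $\Psi$ to prove
recovery for $S$ up to the order $\sqrt{n/\log n}$. For a fixed vector, Pfander
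and Rauhut obtained the following much larger range.

\begin{theorem}[{\cite[Theorem 2.3]{PR}}]\label{thm:PR}
There is a constant $C>0$ such that, for $\varepsilon\in(0,1)$ and
$S\le Cn/\log(n/\varepsilon)$, each fixed $S$-sparse vector is recovered by
Basis Pursuit with probability at least $1-\varepsilon$.
\end{theorem}

Their proof follows the plan of Cand\`es, Romberg and Tao \cite{CRT} and Rauhut
\cite{Ra}. A dual certificate is expanded in a Neumann series, and high moments
of the terms and of the remainder are bounded separately. Both bounds require
sorting the contributions by the cycles of a permutation, evaluating an
exponential sum for each cycle, determining the rank of a system of linear
constraints, and estimating associated Stirling numbers.

We know of no other proof of Theorem~\ref{thm:PR}. The restricted isometry
property of $\Psi$ was established by Pfander, Rauhut and Tropp \cite{PRTr} for
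$S\le cn^{2/3}/\log^2n$, and by Krahmer, Mendelson and Rauhut \cite{KMR} for
$n\ge CS\log^2S\log^2n$. These results cover all sparse vectors at once, but do
not reach $S$ of order $n/\log n$. For independent rows, the golfing scheme of
Gross \cite{Gr}, as used by Cand\`es and Plan \cite{CP}, avoids the
combinatorics. Every row of $\Psi$, however, depends on the whole window. For a
related radar matrix with dependent rows, H\"ugel, Rauhut and Strohmer
\cite{HRS} again handle deterministic signs by combinatorial estimates.

Our proof rests on one observation. A product of entries of $I-\Psi^*\Psi$ is a
Laurent polynomial in the $\xi_q$, and its expectation is its constant
coefficient. If we also keep track of the \emph{largest nonconstant
coefficient}, then the factors can be removed one at a time. This gives a short
induction that replaces all of the combinatorial steps listed above. From
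\cite{CRT,Ra,PR} we retain the idea of bounding powers of the off-diagonal part
of the Gram matrix, using a moment of order inversely proportional to the power.

Section~\ref{sec:results} states the results. Section~\ref{sec:products}
contains the induction. In Section~\ref{sec:det} we deduce recovery of
deterministic signals, and Section~\ref{sec:random} treats random signals.

We write $\|\cdot\|_p$ for the $\ell_p$-norm and $e_j$ for the standard basis
vectors. Inner products are linear in the first argument, logarithms are
natural, and $\N=\{1,2,\dots\}$. The vector $\sgn(x)$ has the entries
$x_\lambda/|x_\lambda|$ on $\supp x$ and vanishes elsewhere.

\section{Statement of Results}\label{sec:results}

We prove Theorem~\ref{thm:PR} in the following explicit form.

\begin{theorem}\label{thm:main}
Let $n,S\in\N$ and $\varepsilon\in(0,1)$ satisfy
\begin{equation}\label{eq:cond}
n\ \ge\ 180\,S\log(n^3/\varepsilon).
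\end{equation}
Fix an $S$-sparse vector $x\in\C^{n^2}$ and draw $g$ as in \eqref{eq:window}.
Then, with probability at least $1-\varepsilon$, the vector $x$ is the unique
solution of \eqref{eq:BP} for $y=\Psi x$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:PR} follows with $C=1/540$. The explicit condition in
\cite[Remark 2.4]{PR} includes the requirement
$n\ge273.5\,S\log(n^2/\varepsilon)$. It implies \eqref{eq:cond}, because
\begin{equation}\label{eq:logs}
180\log(n^3/\varepsilon)\le270\log(n^2/\varepsilon).
\end{equation}
\end{remark}

Pfander and Rauhut give a separate argument for signals with random phases.
That result is also a consequence of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:random}
Let $n\ge2$ and $\sigma>8$, and let $x$ be a random $S$-sparse vector
independent of $g$. Then the probability that Basis Pursuit does not recover
$x$ is at most
\[
n^2\exp\Big(-\frac{n}{8\sigma S\log n}\Big).
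\]
\end{corollary}

For $S<n$ we have $n^2\le2(n^2-S)$, so this is at most the first of the three
terms in the bound of \cite[Theorem 2.1]{PR}. For $S\ge n$ that bound exceeds
$1$. As in \cite{PR}, the results remain true when $\Z_n$ is replaced by any
Abelian group of order $n$; see Remark~\ref{rem:groups}.

\section{Products of entries of the Gram matrix}\label{sec:products}

For $\mu=(k,\ell)\in\Z_n^2$ let $X_\mu=\langle\pi(\mu)g,g\rangle-\delta_{\mu,0}$.
Since $|\xi_q|=1$,
\begin{equation}\label{eq:X}
X_{(0,\ell)}=0\qquad\text{and}\qquad
X_{(k,\ell)}=\frac1n\sum_{q\in\Z_n}\omega^{\ell q}\,\xi_{q+k}\,\xi_q^{-1}
\quad\text{for }k\ne0 .
\end{equation}
The operator $\pi(\rho)^*\pi(\lambda)$ is a unimodular multiple of
$\pi(\lambda-\rho)$. Therefore
\begin{equation}\label{eq:gram}
(I-\Psi^*\Psi)_{\rho,\lambda}=c_{\rho,\lambda}\,X_{\lambda-\rho}
\end{equation}
with deterministic constants $c_{\rho,\lambda}$ of modulus $1$. All that we need
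to know about the random window is contained in the next estimate.

\begin{theorem}\label{thm:products}
Let $\Lambda\subseteq\Z_n^2$ have $S\ge1$ elements, and let $m\in\N$ satisfy
$m\le n/(40S)$. For $j=1,\dots,m$ let
$\mu_j=\mu_j(\lambda_1,\dots,\lambda_j)$ be a map from $\Lambda^j$ to $\Z_n^2$
that is injective in $\lambda_j$ when the other arguments are fixed. Then
\[
\sum_{\lambda_1,\dots,\lambda_m\in\Lambda}
\big|\E[X_{\mu_1}\cdots X_{\mu_m}]\big|\ \le\ 4^{-m}.
\]
\end{theorem}

\subsection{Constant and nonconstant coefficients}

Write a Laurent polynomial as $Z=\sum_f\widehat Z(f)\,\xi^f$, where
$f=(f_q)_{q\in\Z_n}$ has integer entries and $\xi^f=\prod_q\xi_q^{f_q}$. Then
$\E Z=\widehat Z(0)$. Given $\mu_1,\dots,\mu_m\in\Z_n^2$ and
$J\subseteq\{1,\dots,m\}$, set
\[
Z_J=\prod_{j\in J}X_{\mu_j},\qquad
a(J)=\big|\widehat{Z_J}(0)\big|=|\E Z_J|,\qquad
b(J)=\max_{f\ne0}\big|\widehat{Z_J}(f)\big| .
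\]
In particular $a(\emptyset)=1$ and $b(\emptyset)=0$. We abbreviate
$J\setminus\{j\}$ to $J\setminus j$.

\begin{lemma}\label{lem:coeff}
The following hold for every nonempty $J$.
\begin{itemize}
\item[(a)] $a(J)=0$ unless $\sum_{j\in J}\mu_j=0$.
\item[(b)] $a(J)\le b(J\setminus j)$ for each $j\in J$.
\item[(c)] $\displaystyle b(J)\le\frac2n\sum_{j\in J}
\big(a(J\setminus j)+b(J\setminus j)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The substitutions $(\xi_q)\mapsto(\omega^q\xi_q)$ and
$(\xi_q)\mapsto(\xi_{q-1})$ preserve the distribution of $\xi$. By \eqref{eq:X}
they multiply $X_{(k,\ell)}$ by $\omega^k$ and by $\omega^\ell$, respectively.
So if $\sum_{j\in J}\mu_j=(k',\ell')$, then
$\E Z_J=\omega^{k'}\E Z_J=\omega^{\ell'}\E Z_J$.

(b) Let $\mu_j=(k,\ell)$. If $k=0$, then $Z_J=0$. Otherwise \eqref{eq:X} gives
\[
\widehat{Z_J}(0)=\frac1n\sum_{q\in\Z_n}\omega^{\ell q}\,
\widehat{Z_{J\setminus j}}(e_q-e_{q+k}),
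\]
and none of the vectors $e_q-e_{q+k}$ is zero.

(c) Given $f\ne0$, choose $q$ with $f_q\ne0$ and let
$D=\xi_q\,\partial/\partial\xi_q$. This operator multiplies the coefficient of
$\xi^f$ by the nonzero integer $f_q$, so
$|\widehat{Z_J}(f)|\le|\widehat{DZ_J}(f)|$. By the product rule and \eqref{eq:X},
\[
DZ_J=\sum_{j\in J}(DX_{\mu_j})\,Z_{J\setminus j},\qquad
DX_{(k,\ell)}=\frac1n\Big(\omega^{\ell(q-k)}\xi_q\,\xi_{q-k}^{-1}
-\omega^{\ell q}\xi_{q+k}\,\xi_q^{-1}\Big).
\]
Every coefficient of $Z_{J\setminus j}$ has modulus at most
$a(J\setminus j)+b(J\setminus j)$, and multiplication by a monomial only shifts
the coefficients. Hence every coefficient of the $j$-th summand has modulus at
most $\frac2n\big(a(J\setminus j)+b(J\setminus j)\big)$.
\end{proof}

Part (c) is a form of integration by parts on the torus, the device behind the
Dyson--Schwinger equations of random matrix theory \cite{Gu}. Linear
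constraints like the one in (a) appear in \cite{PR}, one for each cycle of a
permutation.

\begin{remark}\label{rem:groups}
On a finite Abelian group, replace $q\mapsto\omega^{\ell q}$ by a character. In
the proof of (a), use multiplication by all characters and translation by all
group elements. Nothing else in the paper changes.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:products}}

The numbers $a(J)$ and $b(J)$ are now functions of
$(\lambda_1,\dots,\lambda_m)$. Let $A(J)$ and $B(J)$ be their averages over
$\Lambda^m$. We show by induction on $|J|$ that
\begin{equation}\label{eq:induction}
A(J)\le(4S)^{-|J|}\qquad\text{and}\qquad B(J)\le\tfrac14\,(4S)^{-|J|}.
\end{equation}
This is clear for $J=\emptyset$. Otherwise let $j$ be the largest element of
$J$, and fix all variables except $\lambda_j$. This fixes $\mu_i$ for all
$i\in J\setminus j$, and hence also $b(J\setminus j)$. By injectivity, at most
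one of the $S$ values of $\lambda_j$ gives $\sum_{i\in J}\mu_i=0$. So parts (a)
and (b) of Lemma~\ref{lem:coeff} yield
\[
A(J)\le\frac1S\,B(J\setminus j)\le(4S)^{-|J|}.
\]
Averaging part (c) gives
\[
B(J)\le\frac{2m}{n}\cdot\frac54\,(4S)^{1-|J|}
=\frac{10\,mS}{n}\,(4S)^{-|J|}\le\tfrac14\,(4S)^{-|J|}.
\]
This proves \eqref{eq:induction}. The sum in the theorem equals
$S^mA(\{1,\dots,m\})$, which is at most $4^{-m}$. \qed

\section{Recovery of deterministic signals}\label{sec:det}

The zero vector is always recovered, and \eqref{eq:cond} stays true when $S$ is
decreased. We may therefore assume that $\Lambda=\supp x$ has exactly $S\ge1$
elements. Let $P$ be the orthogonal projection of $\C^{n^2}$ onto the
coordinates in $\Lambda$, and put
\[
K=(I-\Psi^*\Psi)P .
\]

\subsection{A sufficient condition for recovery}

The next lemma is deterministic and holds for any matrix $\Psi$. It is a variant
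of the dual certificate condition of Fuchs \cite{Fu} and Tropp \cite{Tr}. As in
\cite{Gr,CP}, the certificate need only be approximate, so finitely many powers
of $K$ suffice.

\begin{lemma}\label{lem:recovery}
Let $\tau\in\N$ satisfy $S(2/5)^\tau<1/3$. Suppose that
\begin{equation}\label{eq:decay}
\|K^tz\|_\infty\le(2/5)^t\quad\text{for }t=1,\dots,\tau\text{ and all }
z\in\{\sgn(x)\}\cup\{e_\lambda:\lambda\in\Lambda\}.
\end{equation}
Then Basis Pursuit recovers $x$.
\end{lemma}

\begin{proof}
Let $u\ne0$ with $\Psi u=0$, and put $v=Pu$ and $w=u-v$. For every vector $z$,
\[
\langle v,z\rangle=\langle u,Pz\rangle=\langle u,Kz\rangle
=\langle w,Kz\rangle+\langle v,Kz\rangle .
\]
Iterating, we obtain
$\langle v,z\rangle=\sum_{t=1}^\tau\langle w,K^tz\rangle+\langle v,K^\tau z\rangle$.
Each vector $z$ in \eqref{eq:decay} therefore satisfies
\begin{equation}\label{eq:test}
|\langle v,z\rangle|\le\tfrac23\|w\|_1+(2/5)^\tau\|v\|_1 .
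\end{equation}
Summing over $z=e_\lambda$, $\lambda\in\Lambda$, gives
$\|v\|_1\le\frac23S\|w\|_1+\frac13\|v\|_1$, that is, $\|v\|_1\le S\|w\|_1$. In
particular $w\ne0$. Now \eqref{eq:test} with $z=\sgn(x)$ shows that
$|\langle v,\sgn(x)\rangle|<\|w\|_1$. Thus
\[
\|x+u\|_1=\|x+v\|_1+\|w\|_1
\ge\operatorname{Re}\langle x+v,\sgn(x)\rangle+\|w\|_1>\|x\|_1 . \qedhere
\]
\end{proof}

\subsection{Moments of the powers of $K$}

\begin{lemma}\label{lem:moment}
Let $z$ be a deterministic vector with $\|z\|_\infty\le1$, let $\rho\in\Z_n^2$,
and let $t,p\in\N$ satisfy $tp\le n/(80S)$. Then
\[
\E\,|(K^tz)_\rho|^{2p}\le4^{-2tp}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gram},
\[
(K^tz)_\rho=\sum_{\lambda_1,\dots,\lambda_t\in\Lambda}
c(\lambda_1,\dots,\lambda_t)\,
X_{\lambda_1-\rho}X_{\lambda_2-\lambda_1}\cdots X_{\lambda_t-\lambda_{t-1}}
\]
with deterministic coefficients of modulus at most $1$. Since $I-\Psi^*\Psi$ is
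self-adjoint, the complex conjugate has an expansion of the same form, with each
$X_\mu$ replaced by $X_{-\mu}$. Multiply $p$ copies of each expansion and number
the $m=2tp$ summation variables consecutively. This gives
\[
\E\,|(K^tz)_\rho|^{2p}\le\sum_{\lambda_1,\dots,\lambda_m\in\Lambda}
\big|\E[X_{\mu_1}\cdots X_{\mu_m}]\big|,\qquad
\mu_j=\begin{cases}
\pm(\lambda_j-\rho)&\text{if $t$ divides $j-1$},\\
\pm(\lambda_j-\lambda_{j-1})&\text{otherwise},
\end{cases}
\]
where the sign is $+$ for $j\le tp$ and $-$ for $j>tp$. Now apply
Theorem~\ref{thm:products}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $n=1$ the matrix $\Psi$ is invertible, so let $n\ge2$. Put $r=n/(80S)$ and
$\tau=\lfloor r\rfloor$. Condition \eqref{eq:cond} says that
\begin{equation}\label{eq:r}
r\ge\tfrac94\log(n^3/\varepsilon).
\end{equation}
In particular $r>1$ and $\tau\ge r/2\ge2\log n$. Hence
$S(2/5)^\tau\le S/n<1/3$, as Lemma~\ref{lem:recovery} requires.

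Fix $t$ and $z$ as in \eqref{eq:decay}, and fix $\rho\in\Z_n^2$. The positive
integer $p=\lfloor r/t\rfloor$ satisfies $r/2\le tp\le r$. Markov's inequality
and Lemma~\ref{lem:moment} give
\[
\P\big(|(K^tz)_\rho|>(2/5)^t\big)\le(5/8)^{2tp}\le(5/8)^{r}
\le\frac{\varepsilon}{n^3},
\]
where the last step uses \eqref{eq:r} and $\frac94\log\frac85>1$. There are at
most $\tau(S+1)n^2\le n^3$ triples $(t,z,\rho)$. So \eqref{eq:decay} holds with
probability at least $1-\varepsilon$, and Lemma~\ref{lem:recovery} finishes the
proof. \qed

\section{Recovery of random signals}\label{sec:random}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Let $\varepsilon$ be the claimed bound. We may assume that $\varepsilon<1$. Then
\[
\frac nS=8\sigma\log(n)\log(n^2/\varepsilon)\ge64\log(n)\log(n^2/\varepsilon).
\]
In particular $n\ge128\log^2n$, which for $n\ge2$ forces $n\ge128$. Hence
$64\log n\ge270$, and \eqref{eq:cond} follows from \eqref{eq:logs}. It remains
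to apply Theorem~\ref{thm:main} conditionally on $x$.
\end{proof}

\end{document}
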